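\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\def\la{\lambda}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\I{{\bf I}}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\m{\mathfrak m}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Invariant manifolds of the matrix Jacobi--Mumford systems and of the Neumann systems on Stiefel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the invariant manifolds of the Neumann systems on the Stiefel varieties $V_{n,r}$ and of the symplectic $2r\times2r$ Jacobi--Mumford systems. For a smooth connected spectral curve, a complex invariant manifold is exactly the complement of a theta divisor in the anti-invariant part of a generalized Jacobian. No factorization by symmetries is needed, and degenerate momenta and multiple eigenvalues of the potential are allowed. For singular curves the description holds with torsion-free sheaves in place of line bundles. The flows and the B\"acklund transformations are translations on the unreduced manifolds. This proves a conjecture of Fedorov and Jovanovi\'c, and it sharpens, and for $r\ge3$ corrects, their main theorem. We also solve the Neumann systems in theta-functions, characterize the smooth spectral curves of real motions, and count the real invariant tori.
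\end{abstract}

\tableofcontents

\section{Introduction}
By a theorem of Mumford \cite{Mum}, a generic invariant manifold of the odd Jacobi--Mumford system is a hyperelliptic Jacobian with its theta divisor removed. The invariant manifolds of the classical Neumann system on a sphere are unramified coverings of it.

For polynomial Lax matrices of any size, considered up to conjugation, the analogous theorem is due to Beauville \cite{Be}. Gavrilov \cite{Ga} showed that, without the factorization, one obtains generalized Jacobians. Nodal spectral curves were treated in \cite{Iz}, and the Neumann system on a sphere with multiple eigenvalues in \cite{Vuk}. Symplectic Lax matrices lead to Prym varieties \cite{Hi, AHH}. Related finite-gap matrix Schr\"odinger operators appear in \cite{GS, AV}.

The Neumann systems on Stiefel varieties $V_{n,r}$ go back to \cite{RS}, and their non-commutative integrability was proved in \cite{FJ1}. The work closest to ours is that of Fedorov and Jovanovi\'c \cite{FJ}.\footnote{Statement numbers and comments refer to the arXiv version of \cite{FJ}.} They assume that the matrix $A$ of the potential has distinct eigenvalues and that the integrals are generic. Their main theorem presents an invariant manifold, factorized by a group of reflections $\mathbb Z_2^n$, as an unspecified open subset of an affine Prym variety. For the discrete systems they find the translation on the compact Prym variety, that is, after the $SO(r)$-reduction. They also introduce general matrix Jacobi--Mumford systems and conjecture similar properties for them.

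We extend these results in three directions.

First, we describe the complex invariant manifolds of both families exactly (Theorem \ref{MAIN}). We assume only that certain pairs of commuting matrices, built from the momenta, have a simple joint spectrum. The spectral curve $\cS$ may be reducible and may have arbitrary singularities in its finite part. When it is smooth and connected, the manifold is the complement of a theta divisor in a translate of
$$
\Prym_\m(\cS,\sigma)=\ker(1+\sigma)\subset\Jac_\m(\cS).
$$
Here $\sigma$ is the natural involution, and $\Jac_\m(\cS)$ is the generalized Jacobian obtained by gluing {\it all} the infinite points of $\cS$ to one point. This proves the conjecture (Corollary \ref{conj}). It also shows that the eigenvector map of \cite{FJ}, which is based on a pairwise gluing, has degree $2^{[(r-1)/2]}$ (Corollary \ref{degree}).

Second, we linearize the continuous and the discrete systems on the unreduced manifolds, the singular ones included (Theorems \ref{linear} and \ref{shift}). The moving frame itself is expressed in theta-functions (Proposition \ref{theta}).

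Third, we find which smooth connected curves correspond to real motions of the Neumann system. The number of real invariant tori is then $2^s$, where $s$ is read off from the real spectral curve (Theorem \ref{real}).

Sections 2 and 3 introduce the systems and their curves, and Sections 4--6 contain the results. The longer proofs are collected in the Appendix.

\section{The matrix Jacobi--Mumford and the Neumann systems}

\paragraph{The Jacobi--Mumford systems.} For $r,d\ge1$, let $\mathcal E_{r,d}$ be the space of polynomial matrices with $r\times r$ blocks
\begin{equation}\label{L}
L(\la)=\begin{pmatrix}V&U\\W&-V^T\end{pmatrix},\qquad
\begin{aligned}
U&=U^T=\la^d(\I+U_1\la^{-1}+\cdots),\\
V&=\la^d(h+V_1\la^{-1}+\cdots),\quad h^T=-h,\\
W&=W^T=\la^d(\la\I+W_0+\cdots).
\end{aligned}
\end{equation}
The block form means that $LJ+JL^T=0$, where $J=\left(\begin{smallmatrix}0&\I\\-\I&0\end{smallmatrix}\right)$. The basic flow depends on a parameter $\gamma\in\C$:\footnote{In \cite[Section 7]{FJ}, $\gamma=1$ and the last block of $N$ is printed with the opposite sign. Our sign is the one that makes $N$ symplectic.}
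\begin{equation}\label{Lax}
\dot L=[L,N],\qquad N=\begin{pmatrix}\gamma h&\I\\ \la\I+\Lambda&\gamma h\end{pmatrix},\qquad \Lambda=W_0-U_1 .
\end{equation}

\paragraph{The Neumann systems.} Let $1\le r<n$ and let $A$ be a diagonal $n\times n$ matrix, whose eigenvalues may coincide. The phase space $T^*_\C V_{n,r}$ consists of pairs of complex $n\times r$ matrices with $X^TX=\I$, $X^TP+P^TX=0$. The equations of motion are
\begin{equation}\label{Neu}
\dot X=P+\gamma Xh,\qquad \dot P=AX+\gamma Ph+X\Lambda,
\end{equation}
where $h=X^TP$ is half of the $SO(r)$-momentum and $\Lambda=-X^TAX-P^TP$. The metric $ds^2_\kappa$ of \cite{FJ} corresponds to $\gamma=1+2\kappa$. The Lax matrix has the blocks
\begin{equation}\label{LN}
U=X^TRX,\quad V=X^TRP,\quad W=\I-P^TRP,\qquad R=(\la\I-A)^{-1}.
\end{equation}
At infinity it has the expansion \eqref{L} with
$$
d=-1,\qquad U_1=X^TAX,\qquad W_0=-P^TP .
$$
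We refer to the two families as the cases (JM) and (N).

\paragraph{Simple points.} For a diagonalizable matrix $Y$, let $\pr_Y$ be the projection onto the kernel of $\mathrm{ad}_Y$ along its image. Put
$$
K=\tfrac12\pr_h(U_1+W_0),\qquad\text{and in case (N)}\quad \Phi=PX^T-XP^T,\quad \Phi_A=\pr_A\Phi .
$$
The matrix $K$ is symmetric and $\Phi_A$ is skew-symmetric. A pair of commuting diagonalizable matrices is {\it simple} if its common eigenspaces are one-dimensional. A point of the phase space is {\it simple} if $h$ is diagonalizable, the pair $(h,K)$ is simple and, in case (N), so is $(A,\Phi_A)$. This is automatic when both $h$ and $A$ have distinct eigenvalues.

We choose bases of common eigenvectors,
$$
hv_j=\nu_jv_j,\quad Kv_j=k_jv_j,\qquad Au_i=a_iu_i,\quad \Phi_Au_i=b_iu_i .
$$
Define $j'$ by $(\nu_{j'},k_{j'})=(-\nu_j,k_j)$, and $i'$ by $(a_{i'},b_{i'})=(a_i,-b_i)$. The vector $v_j$ is orthogonal to all the basis vectors except $v_{j'}$, and similarly for $u_i$. We normalize $v_j^Tv_{j'}=u_i^Tu_{i'}=1$, so that
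\begin{equation}\label{unit}
\sum_jv_jv_{j'}^T=\I,\qquad \sum_iu_iu_{i'}^T=\I .
\end{equation}

\section{The spectral curve}

Write $\psi=(\chi,\xi)^T$ with $\chi,\xi\in\C^r$. We put the eigenvector problem $L\psi=w\psi$ in the form $\mathbb D(\la,w){\bf f}=0$. In case (JM) we take $\mathbb D=J(L-w\I)$ and ${\bf f}=\psi$. In case (N) we take
\begin{equation}\label{D}
\mathbb D=\begin{pmatrix}\la\I-A&-P&-X\\-P^T&\I&-w\I\\-X^T&w\I&0\end{pmatrix},\qquad
{\bf f}=\begin{pmatrix}y\\ \chi\\ \xi\end{pmatrix},\quad y\in\C^n .
\end{equation}
Eliminating $y$ gives $L\psi=w\psi$. Eliminating $\psi$ gives
\begin{equation}\label{big}
\mathcal L(\mu)y=\la y,\qquad \mathcal L(\mu)=A+\mu\Phi+\mu^2XX^T,\qquad \mu=1/w .
\end{equation}
In both cases $\mathbb D(\la,-w)=\mathbb D^T(\la,w)$, so $F=\det\mathbb D$ is even in $w$. In case (N),
$$
F=\det(\la\I-A)\det(L-w\I)=w^{2r}\det(\la\I-\mathcal L(\mu)).
$$
Statements involving $y$, $u_i$ or $\Phi_A$ are to be omitted in case (JM).

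\begin{lem}\label{exp}
At a simple point, the equation $\mathbb D{\bf f}=0$ has the following convergent solutions.
\begin{description}
\item{1)} For $\la=\tau^{-2}$ and $j=1,\dots,r$,
\begin{gather}
w=w_j(\tau)=\tau^{-2d-1}\big(1+\nu_j\tau+k_j\tau^2+O(\tau^3)\big),\label{wj}\\
\chi=\tau^{-1}(v_j+O(\tau)),\quad \xi=\tau^{-1}\big(\I+\tfrac12\tau^2\Lambda+O(\tau^3)\big)\chi,\quad y=O(1).\label{chi}
\end{gather}
\item{2)} In case (N), for $w=1/\mu$ and $i=1,\dots,n$,
\begin{gather}
\la=\la_i(\mu)=a_i+b_i\mu+O(\mu^2),\label{lai}\\
y=\mu^{-1}(u_i+O(\mu)),\quad \chi=X^Tu_i+O(\mu),\quad \xi=-P^Tu_i+O(\mu).\notag
\end{gather}
\end{description}
\end{lem}

\noindent{\it Proof.} Let $Y(x)=Y_0+xY_1+\cdots$ be holomorphic, and let the pair $(Y_0,\pr_{Y_0}Y_1)$ be simple. A conjugation by $\I+O(x)$ splits $Y$ into blocks corresponding to the eigenvalues of $Y_0$. Each block is a scalar plus $x$ times a matrix with distinct eigenvalues. So the eigenvalues and eigenvectors of $Y$ are holomorphic. The eigenvalues agree with those of $Y_0+x\pr_{Y_0}Y_1$ up to $O(x^2)$, and the eigenvectors up to $O(x)$. Applied to \eqref{big}, this gives 2).

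For 1), let a hat denote division by $\la^d$. Put $\xi=\tau^{-1}Z\chi$. Then $L\psi=w\psi$ holds if $\Omega\chi=\tau^{2d+1}w\chi$ and
\begin{equation}\label{ric}
\Omega=\tau\hat V+\hat UZ,\qquad Z\Omega=\tau^2\hat W-\tau\hat V^TZ .
\end{equation}
At $\tau=0$ these equations reduce to $Z^2=\I$. The implicit function theorem gives a holomorphic solution with $Z(0)=\I$, and comparison of coefficients yields
$$
Z=\I+\tfrac12\tau^2\Lambda+O(\tau^3),\qquad \Omega=\I+\tau h+\tfrac12\tau^2(U_1+W_0)+O(\tau^3).
$$
It remains to take $Y=(\Omega-\I)/\tau$. \hfill$\square$

\paragraph{Spectral data.} By {\it spectral data} ${\bf c}=(F,h,K,\Phi_A)$ we mean simple pairs $(h,K)$, $(A,\Phi_A)$, with $h,\Phi_A$ skew-symmetric and $K$ symmetric, together with a polynomial $F(\la,w)$ such that:
\begin{itemize}
\item $F$ is even and of degree $2r$ in $w$, with leading coefficient $1$ in case (JM) and $\det(\la\I-A)$ in case (N);
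\item for large $\la=\tau^{-2}$ its roots are $w_j(\pm\tau)$, with $w_j$ of the form \eqref{wj};
\item in case (N) it has degree $n$ in $\la$, and for large $w$ its roots have the form \eqref{lai}.
\end{itemize}
We do not assume that the data come from a point of the phase space. The set of points with the data $\bf c$ is denoted by $\mathcal I_{\bf c}$. Its invariance under the flow is part of Theorem \ref{linear}. If $h$ and $A$ have distinct eigenvalues, then $\Phi_A=0$ and $K$ is determined by $F$ and $h$. So in this case $\mathcal I_{\bf c}$ is the manifold $\mathcal I_h$ of \cite{FJ}.

The listed roots are distinct, hence the curve $\cS_0=\{F=0\}\subset\C^2$ is reduced. We complete it to a projective curve $\cS$ by adding one smooth point on each infinite branch. These {\it marked points} are $\infty_1,\dots,\infty_r$, with the local coordinate $x=\tau$, and in case (N) also $p_1,\dots,p_n$, with the local coordinate $x=\mu$. Every irreducible component contains a marked point. Put
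$$
\cD_\infty=\infty_1+\dots+\infty_r,\qquad \cD_A=p_1+\dots+p_n,\qquad \m=\cD_\infty+\cD_A,
$$
with $\cD_A=0$ in case (JM). The involution $\sigma(\la,w)=(\la,-w)$ satisfies
$$
\sigma\infty_j=\infty_{j'},\qquad \sigma p_i=p_{i'},\qquad \sigma^*x=-x .
$$
Over $\cS_0$ the dualizing sheaf $\omega_\cS$ is generated by $\eta=dw/F_\la=-d\la/F_w$. By \eqref{wj}, the polynomial $F(\la,0)$ has degree $(2d+1)r$ in case (JM) and $n-r$ in case (N). In particular, $\sigma$ has a fixed point in $\cS_0$.

We call the data {\it regular} if $\cS$ is smooth and connected.

\begin{prop}\label{dim}
Let $O_h\subset\mathrm{so}(r,\C)$ be the adjoint orbit of $h$, and let $m_1,m_2,\dots$ be the multiplicities of the distinct eigenvalues of $A$. For regular data, the dimension of $\Prym(\cS,\sigma)$ in the cases (JM) and (N) is, respectively,
$$
l=dr^2+\tfrac12\dim O_h,\qquad l=r(n-r)+\tfrac12\dim O_h-\sum_\alpha\big[m_\alpha^2/4\big].
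$$
\end{prop}

\noindent{\it Proof.} Let $e_j$ be the number of indices $k\ne j$ with $\nu_k=\nu_j$, and $f_i$ the number of $k\ne i$ with $a_k=a_i$. Write $F_w$ and $F_\la$ as products of differences of roots. In case (JM) the order of $\eta$ at $\infty_j$ is $(2d+1)(2r-1)-r-2-e_j$. In case (N) it is $2n-3r-1-e_j$, and the order at $p_i$ is $2r-2-f_i$. These orders add up to $2g-2$, where $g$ is the genus.

Since $\cS$ is smooth, $F(\la,0)$ has simple roots. So $\sigma$ has
$$
b=\deg F(\la,0)+\dim\ker h+\dim\ker\Phi_A
$$
fixed points, and $l=(g-1)/2+b/4$ by the Riemann--Hurwitz formula. Finally, $2\dim O_h=r^2-2r+\dim\ker h-\sum e_j$, and $\dim\ker\Phi_A$ is the number of odd $m_\alpha$. Substitution gives the result. \hfill$\square$

\section{Complex invariant manifolds}

\subsection{The Prym variety with a modulus}
A {\it framed sheaf} is a torsion-free coherent sheaf $\cF$ of rank one on every component of $\cS$, together with isomorphisms $\phi_p\colon\cF|_p\to\C$ at the marked points. An endomorphism of $\cF$ is constant on each component, so a framed sheaf has no nontrivial automorphisms.

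We call $\cF$ {\it self-dual} if there is a pairing $B\colon\cF\otimes\sigma^*\cF\to\omega_\cS$ that identifies $\sigma^*\cF$ with $\mathcal Hom(\cF,\omega_\cS)$ and satisfies
\begin{equation}\label{B}
B(s,s')\big|_p=\phi_p(s)\,\phi_{\sigma p}(s')\,dx\qquad\text{at every marked point }p .
\end{equation}
Here $s$ is a section near $p$ and $s'$ is a section near $\sigma p$. The pairing is unique, and therefore $\sigma^*B(s',s)=-B(s,s')$. Serre duality gives $h^0(\cF)=h^1(\cF)$.

Let $\cP$ be the set of isomorphism classes of self-dual framed sheaves, and let
$$
\Theta=\{\cF\in\cP\mid H^0(\cS,\cF)\ne0\}.
$$
Let $\Prym_\m(\cS,\sigma)$ be the group of framed line bundles $\cN$ for which $\cN\otimes\sigma^*\cN$ is trivial as a framed bundle. It acts on $\cP$ by tensor product, and we call this action translation.

For regular data, the framed line bundles of degree zero form the generalized Jacobian $\Jac_\m(\cS)$ \cite{Se}. Its elements are the classes $[E]$ of degree zero divisors on $\cS_0$, modulo divisors of functions equal to $1$ on $\m$. Then $\Prym_\m(\cS,\sigma)=\ker(1+\sigma)$, and $\Theta$ is the preimage of the Riemann theta divisor in $\mathrm{Pic}^{g-1}(\cS)$.

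\begin{prop}\label{group}
Let the data be regular, and let $T$ be the group of collections $(t_p)_{p\in\m}$ of complex numbers with $t_pt_{\sigma p}=1$.
\begin{description}
\item{1)} The group $\Prym_\m(\cS,\sigma)$ is connected, and there is an exact sequence
$$
1\longrightarrow T/\{\pm1\}\longrightarrow\Prym_\m(\cS,\sigma)\longrightarrow\Prym(\cS,\sigma)\longrightarrow0 .
$$
Thus it is a semi-abelian variety of dimension $\delta=l+\frac12(\rank h+\rank\Phi_A)$.
\item{2)} $\cP$ is a principal homogeneous space of this group, and $\Theta\ne\cP$.
\end{description}
\end{prop}

The proof is given in the Appendix.

\subsection{The eigenvector map}
To a point of $\mathcal I_{\bf c}$ we assign a framed sheaf $\cF$. Over $\cS_0$ it is generated by the components of a vector $\bf f$, subject to the relations $\mathbb D{\bf f}=0$. Near a marked point $p$, we substitute for $\bf f$ the solution of Lemma \ref{exp}. This identifies sections with functions of $x$. We declare the holomorphic ones to be regular at $p$, and we let $\phi_p$ be the value at $x=0$. The solutions are unique up to factors $1+O(x)$, so the result does not depend on their choice.

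\begin{thm}\label{MAIN}
Consider either of the cases (JM), (N).
\begin{description}
\item{1)} For all spectral data, the above construction is a bijection
$$
\mathcal M\colon\ \mathcal I_{\bf c}\longrightarrow\cP\setminus\Theta .
$$
\item{2)} For regular data, $\mathcal M$ is an isomorphism of algebraic varieties. In particular, $\mathcal I_{\bf c}$ is non-empty, smooth, connected, and has dimension $\delta$.
\end{description}
\end{thm}

\noindent{\it Proof. Step 1: the sheaf is self-dual.} We use the duality of determinantal representations (cf.\ \cite{Be2}). On $\C^2$ the sheaf $\cF$ has a free resolution of length one, so it is torsion-free on $\cS_0$. It has rank one because $F$ has no multiple factors.

A homomorphism $\cF\to\mathcal O_{\cS_0}$ is given by a polynomial vector $\bf b$, taken modulo $F$, such that $\mathbb D{\bf b}=F{\bf a}$ for a polynomial vector $\bf a$. Equivalently, ${\bf b}=\adj(\mathbb D){\bf a}$. It is zero exactly when $\bf a$ lies in the image of $\mathbb D$. Since $\sigma^*\mathbb D=\mathbb D^T$, the formula
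$$
B({\bf f},{\bf f}^T)=\adj(\mathbb D)\,\eta
$$
identifies $\sigma^*\cF$ with $\mathcal Hom(\cF,\omega_\cS)$ over $\cS_0$.

Near a marked point, $\adj(\mathbb D)=\rho\,{\bf f}\,\sigma^*{\bf f}^T$ for a scalar function $\rho$. Hence $B(s,s')=s\,\sigma^*s'\,\rho\eta$. From $dF=\tr(\adj(\mathbb D)\,d\mathbb D)$ we obtain
$$
\rho\eta=\frac{d\la}{\sigma^*\psi^TJ\psi},\qquad\text{and in case (N)}\quad \rho\eta=\frac{dw}{\sigma^*y^Ty}.
$$
By Lemma \ref{exp}, the first denominator is $-2\tau^{-3}+\cdots$ at $\infty_j$, and the second is $-\mu^{-2}+\cdots$ at $p_i$. So $\rho\eta=(1+O(x))dx$, which is \eqref{B}.

\smallskip
{\it Step 2: the sheaf has no sections.} The linear span of the components of
\begin{equation}\label{basis}
\la^k\chi,\qquad \la^k\xi,\qquad w^ky,\qquad k\ge0,
\end{equation}
is stable under multiplication by $\la$ and $w$, because $\mathbb D{\bf f}=0$. So it equals $H^0(\cS_0,\cF)$. The first two vectors have poles only on $\cD_\infty$, with leading terms $\tau^{-2k-1}v_j$ and $\tau^{-2k-2}v_j$. The third has poles only on $\cD_A$, with leading terms $\mu^{-k-1}u_i$. The principal parts of the components are therefore linearly independent, and $H^0(\cS,\cF)=0$.

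\smallskip
{\it Step 3: injectivity.} Let $\cF\in\cP\setminus\Theta$. Since $H^0(\cF)=H^1(\cF)=0$, there is exactly one section with any prescribed principal parts on $\m$. Hence there are unique vectors $\chi,\xi,y$ of sections of $\cF(\cD_\infty)$, $\cF(2\cD_\infty)$, $\cF(\cD_A)$, respectively, such that
\begin{equation}\label{norm}
\phi_{\infty_j}(\tau\chi)=v_j,\qquad \xi-\chi/\tau\ \text{ is regular on }\cD_\infty,\qquad \phi_{p_i}(\mu y)=u_i .
\end{equation}
The components of \eqref{basis} then form a basis of $H^0(\cS_0,\cF)$. If $\cF$ comes from a point of $\mathcal I_{\bf c}$, these vectors are the generators $\bf f$. The point is recovered from
\begin{equation}\label{inverse}
\text{(JM)}\quad w\psi=L(\la)\psi;\qquad\quad \text{(N)}\quad X^Tu_i=\phi_{p_i}(\chi),\quad P^Tu_i=-\phi_{p_i}(\xi).
\end{equation}

\smallskip
{\it Step 4: the equation $\mathbb D{\bf f}=0$.} Now take any $\cF\in\cP\setminus\Theta$, and define the polynomial matrix $L$, or the pair $X,P$, by \eqref{inverse}.

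Let $s,s'$ be sections with poles only on $\cD_\infty$. Denote by $\langle s,s'\rangle$ the sum of the values of $B(s,s')/d\la$ at the $2r$ points over a large $\la$. The residue theorem for $\la^kB(s,s')$, $k\ge0$, shows that this is a polynomial in $\la$. By \eqref{B} and \eqref{norm}, at $\infty_j$ the differentials
$$
B(\chi,\chi^T),\qquad B(\chi,\xi^T),\qquad B(\xi,\chi^T),\qquad B(\xi,\xi^T)+\la B(\chi,\chi^T),
$$
divided by $d\la$, tend to $0$, $-\frac12v_jv_{j'}^T$, $\frac12v_jv_{j'}^T$, $0$. In view of \eqref{unit},
\begin{equation}\label{J}
\langle\psi,\psi^T\rangle=-J .
\end{equation}
In case (JM), the identity $\langle ws,s'\rangle=-\langle s,ws'\rangle$ now gives $LJ+JL^T=0$.

In case (N), the vectors $w\chi-X^Ty$ and $w\xi-\chi+P^Ty$ have no poles, so they vanish. The vector $(\la\I-A)y$ is regular on $\cD_A$ and has at most double poles on $\cD_\infty$. Thus it equals $P'\chi+X'\xi$ with constant matrices $P',X'$. Consider the matrix differential $B(y,\psi^T)$. By \eqref{unit}, its residues on $\cD_A$ add up to $(X,\,-P)$. By \eqref{J}, its residues on $\cD_\infty$ add up to
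$$
-\mathrm{Res}_{\la=\infty}(\la\I-A)^{-1}(P',\,X')J\,d\la=(-X',\,P').
$$
Hence $X'=X$, $P'=P$, and $\mathbb D{\bf f}=0$. In particular, near $\cD_\infty$ we have $L\psi=w\psi$ with $L$ given by \eqref{LN}.

\smallskip
{\it Step 5: the constraints and the data.} Trivialize $\cF$ near the marked points compatibly with the framing. Let $\Xi(\tau)$, $\Upsilon(\tau)$ be the matrices whose $j$-th columns are the expansions of $\tau\chi$, $\tau^2\xi$ at $\infty_j$. By \eqref{norm} and \eqref{wj},
\begin{gather*}
Z=\Upsilon\Xi^{-1}=\I+\tau^2Z_2+\cdots,\\
\Omega=\Xi\diag(\tau^{2d+1}w_j)\Xi^{-1}=\I+\tau h+\tau^2H+\cdots,\qquad \pr_hH=K .
\end{gather*}
These matrices satisfy \eqref{ric}. The Laurent series $\hat U$ is even in $\tau$ and $\tau\hat V$ is odd. Their lowest terms cannot cancel in the first equation, so both series are holomorphic. Comparing coefficients in \eqref{ric}, we obtain the expansion \eqref{L} with the prescribed $h$ and with
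$$
U_1=H-Z_2,\qquad W_0=H+Z_2 .
$$
So $K$ also has the prescribed value. In case (N), the expansion \eqref{L} says that $X^TX=\I$ and $X^TP=h$, which are the constraints.

In the same way, \eqref{big} shows that $\mathcal L(\mu)$ is conjugate to $\diag(\la_i(\mu))$ by a matrix $(u_1\cdots u_n)+O(\mu)$. This gives the prescribed value of $\pr_A\Phi$.

The vector $\bf f$ is non-zero on each component of $\cS$, so $F$ divides $\det\mathbb D$. The two polynomials have the same degree in $w$ and the same leading coefficient, so they coincide. We have thus obtained a point of $\mathcal I_{\bf c}$. Its sheaf maps onto $\cF$ over $\cS_0$, and the map is injective since both sheaves are torsion-free of rank one. By \eqref{norm}, it extends to an isomorphism of framed sheaves. This proves 1).

\smallskip
{\it Step 6: regular data.} There is a universal framed line bundle on $\cP\times\cS$. Its cohomology vanishes off $\Theta$, so the sections \eqref{norm} depend algebraically on the point of $\cP\setminus\Theta$. Thus $\mathcal M^{-1}$ is a morphism. Conversely, $\mathbb D$ has corank one everywhere on the smooth curve $\cS_0$, and the solutions of Lemma \ref{exp} can locally be chosen to depend holomorphically on the point of $\mathcal I_{\bf c}$. So $\mathcal M$ is holomorphic. A biholomorphic morphism of varieties is an isomorphism, and Proposition \ref{group} gives the rest. \hfill$\square$

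\medskip
The next statement, proved in the Appendix, shows how widely the hypotheses hold.

\begin{prop}\label{generic}
\begin{description}
\item{1)} Fix any diagonalizable $h\in\mathrm{so}(r,\C)$. In case (JM), and in case (N) with distinct $a_i$, a generic point with this value of $h$ is simple and has regular data.
\item{2)} If all the multiplicities of $A$ are at most $2r+1$, a generic point of $T_\C^*V_{n,r}$ is simple.
\end{description}
\end{prop}

For real motions, larger multiplicities give nothing new. The projections of the columns of $X,P$ to an eigenspace of $A$ span a subspace of dimension at most $2r$, and by \eqref{Neu} they stay in it.

\subsection{Reductions}
Let $(t_p)\in T$, and let $g\in O(r,\C)$, $G\in O(n,\C)$ multiply $v_j$ by $t_{\infty_j}$ and $u_i$ by $t_{p_i}$. This identifies $T$ with the stabilizer of the pairs $(h,K)$, $(A,\Phi_A)$. By \eqref{norm}, multiplying the framing by $(t_p)$ conjugates $L$ by $\diag(g,g)$ and sends $(X,P)$ to $(G^TXg,G^TPg)$. Hence, for regular data, $\mathcal I_{\bf c}/T$ is exactly the complement of the theta divisor in a translate of $\Prym(\cS,\sigma)$.

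In \cite[Section 7]{FJ} it is conjectured that the generic invariant manifolds in $\mathcal E_{r,d}$ are open subsets of non-compact extensions of Prym varieties, and that for $h=0$ one gets the Prym varieties themselves. The precise form of this statement is the following.

\begin{cor}\label{conj}
\begin{description}
\item{1)} A generic invariant manifold in $\mathcal E_{r,d}$ has dimension $dr^2+[r^2/4]$. It is the complement of a theta divisor in an extension of $\Prym(\cS,\sigma)$ by $(\C^*)^{[r/2]}$.
\item{2)} A generic isospectral set in $\{h=0\}$, factorized by $O(r,\C)$, is the complement of a theta divisor in the $dr^2$-dimensional variety $\Prym(\cS,\sigma)$. The set itself is foliated by the levels of $K$, each of which is a connected unramified $2^{r-1}$-fold covering of this complement.
\end{description}
\end{cor}

\noindent{\it Proof.} Apply Theorem \ref{MAIN} and Propositions \ref{dim}, \ref{group}, \ref{generic}. For generic $h$ we have $T/\{\pm1\}\cong(\C^*)^{[r/2]}$. For $h=0$, the polynomial $F$ fixes the distinct eigenvalues of $K$. So $K$ runs over one $O(r,\C)$-orbit, with stabilizer $T=\{\pm1\}^r$. \hfill$\square$

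\medskip
We now compare $\mathcal M$ with the map $\widetilde{\mathcal M}$ of \cite{FJ}. That map assigns to a point the pole divisor of $\psi/(\beta^T\xi)$, where $\beta$ is a fixed vector with all $\beta^Tv_j\ne0$. The divisor is taken modulo functions with $f(\infty_j)=f(\infty_{j'})\ne0,\infty$ for $j\ne j'$.

\begin{cor}\label{degree}
Let $h$ and $A$ have distinct eigenvalues and let the data be regular. Then $\widetilde{\mathcal M}$ maps $\mathcal I_{\bf c}/\mathbb Z_2^n$ onto its image as an unramified covering of degree $2^{[(r-1)/2]}$.
\end{cor}

\noindent{\it Proof.} The reflections change the signs of $\phi_{p_i}$, so the factorization forgets the framing on $\cD_A$. The pole divisor is the zero divisor of the section $\beta^T\xi$ of $\cF(2\cD_\infty)$. The values $\phi_{\infty_j}(\tau^2\beta^T\xi)=\beta^Tv_j$ are constant. Hence, up to a translation, $\widetilde{\mathcal M}$ retains the bundle $\cF$ and the identifications $\phi_{\infty_{j'}}^{-1}\phi_{\infty_j}$ of its fibers. The fibers of $\widetilde{\mathcal M}$ are therefore the free orbits of the group $\{t_{\infty_j}=t_{\infty_{j'}}=\pm1\}/\{\pm1\}$, which has order $2^{[(r-1)/2]}$. \hfill$\square$

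\begin{rem}{\rm
Proposition 5.6 of \cite{FJ} asserts that $\widetilde{\mathcal M}$ is injective. Its proof overlooks the orthogonal matrices that act by $\pm1$ on the invariant planes of $h$, such as $\diag(-1,-1,1)$ for $r=3$. So the identification in Theorem 5.8 of \cite{FJ} is valid for $r\le2$, and for $r\ge3$ it holds up to the above isogeny.}
\end{rem}

\subsection{Linearization of the flow}
Put $\varepsilon=1/\tau+\gamma\nu_j$ near $\infty_j$. Let $\cN_t$ be the line bundle of functions $f$, holomorphic off $\cD_\infty$, for which $e^{t\varepsilon}f$ is holomorphic on $\cD_\infty$. We frame it by the values of $e^{t\varepsilon}f$ at $\infty_j$ and of $f$ at $p_i$. Since $\sigma^*\varepsilon=-\varepsilon$, these bundles form a one-parameter subgroup of $\Prym_\m(\cS,\sigma)$.

\begin{thm}\label{linear}
For all spectral data and all $\cF\in\cP\setminus\Theta$, the curve $t\mapsto\mathcal M^{-1}(\cF\otimes\cN_t)$ solves \eqref{Lax}, and in case (N) it solves \eqref{Neu}. In particular, $\mathcal I_{\bf c}$ is invariant.
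\end{thm}

\noindent{\it Proof.} We follow the Baker--Akhiezer method \cite{Kr}. Off $\Theta$, the vector $\psi(t)$ defined by \eqref{norm} for $\cF\otimes\cN_t$ is holomorphic in $t$. Regard it as a vector of sections of $\cF$ outside $\cD_\infty$. Near $\infty_j$ write $\psi=e^{-t\varepsilon}(\chi_0,\xi_0)^T$ and put
$$
\nabla=\partial_t+\gamma(h-\nu_j\I),\qquad \Delta=\xi_0-\chi_0/\tau=\tfrac12\tau\Lambda\chi_0+O(\tau),
$$
where the last equality is \eqref{chi}. The two halves of $e^{t\varepsilon}(\dot\psi+N\psi)$ are
$$
\nabla\chi_0+\Delta,\qquad \nabla\xi_0-\Delta/\tau+\Lambda\chi_0 .
$$
The first is regular because $\nabla v_j=0$. So it defines global sections of $\cF\otimes\cN_t$ and must vanish. The second then equals $\nabla\Delta-2\Delta/\tau+\Lambda\chi_0$, which is regular and vanishes too.

Thus $\dot\psi=-N\psi$. Differentiating $L\psi=w\psi$ gives \eqref{Lax}, and evaluating $\dot\psi=-N\psi$ at the points $p_i$ gives \eqref{Neu}. \hfill$\square$

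\begin{rem}{\rm
One may replace $\varepsilon$ by any anti-invariant collection of polynomials in $1/\tau$. Then $\dot\psi$ still has poles only on $\cD_\infty$, so one gets a Lax equation with a polynomial $N$. For regular data the curve $\cS\setminus\cD_\infty$ is affine. Hence these collections span the anti-invariant part of $H^1(\cS,\mathcal O(-\m))$, which is the Lie algebra of $\Prym_\m(\cS,\sigma)$. So this commuting hierarchy spans the tangent spaces of $\mathcal I_{\bf c}$.}
\end{rem}

\paragraph{Theta-function solution.} Let the data be regular. Fix a canonical basis of cycles. Let $\omega$ be the vector of normalized holomorphic differentials, $\theta$ the theta-function, and $E(q,p)\sim x(q)-x(p)$ the prime form. Realize the sections of $\cF$ as half-differentials with multipliers $1$ and $e^{-2\pi{\rm i}z_k}$ along the $a$- and $b$-cycles. Then
\begin{equation}\label{szego}
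\frac{\theta(z+\int_p^q\omega)}{\theta(z)E(q,p)},
\end{equation}
as a function of $q$, is the section whose only pole is a simple pole at $p$ with leading coefficient $1$ \cite[Chapter II]{Fay}.

Fix lifts of the marked points to the universal covering, and the local half-differentials $\sqrt{dx}$. The framing $\phi_p$ is then a constant $\rho_p$ times the value at $p$. Let $\varpi$ be the differential with zero $a$-periods whose only poles are the $\infty_j$, with principal parts $d(1/\tau)$. Let $2\pi{\rm i}\zeta$ be its vector of $b$-periods, and $\alpha_p$ the constant term at $p$ of a fixed primitive of $\varpi$.

\begin{prop}\label{theta}
The solution of the Neumann system with the initial point $\mathcal M^{-1}(\cF)$ is given by $P=\dot X-\gamma Xh$ and
$$
u_i^TX(t)\,v_{j'}=\frac{\rho_{p_i}}{\rho_{\infty_j}}\,
\frac{\theta\big(z-t\zeta+\int_{\infty_j}^{p_i}\omega\big)}{\theta(z-t\zeta)\,E(p_i,\infty_j)}\;
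e^{-t(\alpha_{p_i}-\alpha_{\infty_j}+\gamma\nu_j)} .
$$
\end{prop}

\noindent{\it Proof.} In \eqref{szego} put $p=\infty_j$ and replace $z$ by $z-t\zeta$. Multiply the result by $\rho_{\infty_j}^{-1}\exp\big(-t(\int^q\varpi-\alpha_{\infty_j}+\gamma\nu_j)\big)$. This gives a section of $\cF\otimes\cN_t$ with the same principal parts as $v_{j'}^T\chi(t)$. So the two coincide, and \eqref{inverse} applies. \hfill$\square$

\section{Integrable discretization}

Fix $\la_*$, different from the $a_i$ in case (N), such that $F(\la_*,w)$ has $2r$ distinct roots. The B\"acklund transformation of \cite{FJ}, which extends constructions of \cite{MV, KV}, is
\begin{equation}\label{BT}
\tilde LM=ML,\qquad M=\begin{pmatrix}-\Gamma&\I\\(\la-\la_*)\I+\Gamma^2&-\Gamma\end{pmatrix}.
\end{equation}
Here $\Gamma$ is a symmetric solution of $\Gamma U\Gamma+\Gamma V+V^T\Gamma=W$ at $\la=\la_*$. In case (N) the transformation is lifted to
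\begin{equation}\label{BN}
\tilde X=A_*^{-1/2}(P+X\Gamma),\qquad \tilde P=-A_*^{1/2}X+\tilde X\Gamma,\qquad A_*=\la_*\I-A,
\end{equation}
with one square root fixed for each distinct eigenvalue.

We recall how the branches arise \cite{Pot, FJ}. The conditions on $\Gamma$ say that its graph is an $L(\la_*)$-invariant Lagrangian subspace. Such a subspace is spanned by $\psi(Q_1),\dots,\psi(Q_r)$, where $Q=Q_1+\dots+Q_r$ and $Q+\sigma Q$ is the fiber of $\cS$ over $\la_*$. So the branches correspond to the $2^r$ divisors $Q$, and
$$
\Gamma=\big(\xi(Q_1)\cdots\xi(Q_r)\big)\big(\chi(Q_1)\cdots\chi(Q_r)\big)^{-1}.
$$
A branch is defined exactly where the last inverse exists.

Let $\mathcal T_Q$ be the bundle $\mathcal O(\cD_\infty-Q)$ with the framing
$$
\phi_{\infty_j}(f)=(\tau f)(\infty_j),\qquad \phi_{p_i}(f)=-(\la_*-a_i)^{-1/2}f(p_i).
$$
The pairing $f\,\sigma^*f'/(\la_*-\la)$ shows that $\mathcal T_Q\in\Prym_\m(\cS,\sigma)$.

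\begin{thm}\label{shift}
For all spectral data, the branch $Q$ is defined at $\mathcal M^{-1}(\cF)$ if and only if $\cF\otimes\mathcal T_Q\notin\Theta$. The image is then $\mathcal M^{-1}(\cF\otimes\mathcal T_Q)$. Consequently, all the branches, for all $\la_*$, commute with each other and with the flow wherever the compositions are defined. After $k$ iterations with a fixed $\la_*$, a point has at most $(k+1)^r$ images.
\end{thm}

\noindent{\it Proof.} The sections of $\cF(\cD_\infty-Q)$ are the linear combinations of the components of $\chi$ that vanish on $Q$. This proves the first claim.

The halves of $M\psi$ are
$$
\tilde\chi=\xi-\Gamma\chi,\qquad \tilde\xi=(\la-\la_*)\chi-\Gamma\tilde\chi .
$$
Both vanish on $Q$. At $\infty_j$ we have $\tilde\chi=\tau^{-2}(v_j+O(\tau))$ and
$$
\tilde\xi-\tilde\chi/\tau=-(\tau^{-1}\I+\Gamma)(\xi-\chi/\tau)+(\Gamma^2-\la_*\I)\chi=O(\tau^{-1}).
$$
So $\tilde\chi,\tilde\xi$ satisfy \eqref{norm} for $\cF\otimes\mathcal T_Q$. Formulas \eqref{inverse} now give \eqref{BT} and \eqref{BN}.

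Finally, a product of $k$ bundles $\mathcal T_Q$ depends only on the sum of the divisors $Q$. This sum takes $(k+1)^r$ values. \hfill$\square$

\medskip
If we forget the framing, we get the translation by $\cD_\infty-Q$ on $\Prym(\cS,\sigma)$. In case (N) this is Theorem 6.6 of \cite{FJ}. In case (JM) it is the property expected in Section 7 of that paper.

\section{Real invariant manifolds}

Consider case (N) with a real $A$ and real spectral data. We call $F$ {\it hyperbolic} if, for every imaginary $w\ne0$, all its $n$ roots $\la$ are real.

\begin{thm}\label{real}
Let the data be real and regular. The real invariant manifold $\mathcal I_{\bf c}(\R)\subset T^*V_{n,r}$ is non-empty if and only if $F$ is hyperbolic. In that case it consists of exactly $2^s$ tori of dimension $\delta$, where $s$ is the number of connected components of the curve
$$
\{(\la,w)\in\R^2\mid F(\la,w)=0\}
$$
that lie in the half-plane $w>0$.
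\end{thm}

The proof is in the Appendix. It shows that the real part of $\cP$ does not meet $\Theta$. So for real data and a hyperbolic $F$, every real point of $\cP$ gives a solution without poles on the real time axis.

\paragraph{The case $r=1$, $n=3$.} Here the curve is $w^2=(\la-c_1)(\la-c_2)/\prod_i(\la-a_i)$. The number $s$ counts the maximal intervals on which $w^2>0$ and which have no endpoint $c_k$. For $a_1<c_1<a_2<c_2<a_3$, the only such interval is $(a_3,\infty)$, and there are two tori. For $a_1<a_2<c_1<c_2<a_3$, the interval $(a_1,a_2)$ also counts, and there are four.

\section{Conclusion}

The complex invariant manifolds of both families are parameterized by self-dual framed sheaves without sections. The framing records the variables that are lost in the reduction by the orthogonal symmetries. For this reason one group governs the unreduced flows, their discretizations and the real tori.

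Two questions remain open here. We have not described the points that are not simple. Also, when $A$ has multiple eigenvalues, we have not determined for which momenta the generic curve is smooth and connected. Item 1) of Theorem \ref{MAIN} and Theorems \ref{linear}, \ref{shift} do not depend on the answer.

\section{Appendix: Technical proofs}

\noindent{\it Proof of Proposition} \ref{group}. We adapt arguments of Mumford \cite{Mum1} to the presence of a modulus.

1) Let $\cN\in\Prym_\m(\cS,\sigma)$, and let $\beta\colon\cN\otimes\sigma^*\cN\to\mathcal O$ be the framed trivialization. It is unique, hence symmetric. So for a non-zero rational section $e$, the function $\beta(e,e)$ lives on $\cS/\sigma$. By Tsen's theorem, every such function is a norm $f\,\sigma^*f$. Dividing $e$ by $f$, we may assume that $\beta(e,e)=1$.

This relation is preserved when $e$ is multiplied by $f/\sigma^*f$. The leading terms of $f$ at the marked points can be prescribed freely. If $p\ne\sigma p$, we use them to make $e$ regular at $p$ with $\phi_p(e)=1$, which forces $\phi_{\sigma p}(e)=1$. If $p=\sigma p$, then $\phi_p(e)=\pm1$, and the sign changes when $f$ has odd order at $p$. So we may assume that $\phi_p(e)=1$ on $\m$.

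Then $\cN$ is the class of the divisor of $e$, which is anti-invariant. Hence the group is generated by the classes $[q-\sigma q]$, $q\in\cS_0$. They form a connected set. This set contains $0$, because $\sigma$ has a fixed point in $\cS_0$. So the group is connected, and its image in $\Jac(\cS)$ is $\Prym(\cS,\sigma)$. The kernel consists of framings of the trivial bundle and equals $T/\{\pm1\}$. The dimension of $T$ is the number of pairs $p\ne\sigma p$, that is, $\frac12(\rank h+\rank\Phi_A)$.

2) The divisor of $dw$ is invariant and has even multiplicities at the fixed points. Write it as $E+\sigma E$. The bundle $\mathcal O(E)$ has the pairing $B(f,f')=f\,\sigma^*f'\,dw$. Since $\sigma^*B(f',f)=-B(f,f')$, there is a framing satisfying \eqref{B}. So $\cP$ is non-empty, and any two of its elements differ by a unique translation.

Let $\cF\in\cP$ and $h^0(\cF)=h^1(\cF)>0$. For a generic point $q$, the Riemann--Roch theorem gives $H^0(\cF(\sigma q))=H^0(\cF)$. Hence $h^0(\cF(\sigma q-q))=h^0(\cF)-1$. Repeating this step, we leave $\Theta$. \hfill$\square$

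\medskip
\noindent{\it Proof of Proposition} \ref{generic}. 1) We may assume that $h$ consists of non-zero $2\times2$ diagonal blocks and a zero block. The set of points with this $h$ is irreducible, being an affine space or an affine bundle over the complex Stiefel variety. The required property is constructible. So it suffices to verify it on a non-empty set that is open in the classical topology.

{\it Case (JM).} Choose a point at which $K$ is diagonal and is scalar on the $2\times2$ blocks, with no other coincidences among its entries. This point is simple. Substituting $w=w_j(\tau)+\tau^{2-2d}z$, we get
$$
F=\tau^{-e}(cz+O(\tau)),\qquad c\ne0,\quad e\ge4rd-1>0 .
$$
So, for any constant $\epsilon$, the roots of $F+\epsilon$ have the form \eqref{wj} with the same $\nu_j,k_j$. For all but finitely many $\epsilon$, the curve $F+\epsilon=0$ is smooth.

This curve is also connected. All the differences of its roots are unbounded as $\la\to\infty$. Two complementary factors would therefore have a non-constant resultant and would meet at a singular point.

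By Theorem \ref{MAIN}, these regular data come from a point of the phase space. Near that point the discriminant of $F$ with respect to $w$ has constant degree. So singular points cannot arrive from infinity, and the data remain regular.

{\it Case (N).} Order the $a_i$ lexicographically by their real and imaginary parts. Let $X$ consist of the first $r$ coordinate vectors, and let $P=Xh$. Then $2K-h^2$ is obtained from $\diag(a_1,\dots,a_r)$ by averaging over each $2\times2$ block. The averages are distinct, so the point is simple. The roots of $F(\la,0)$ are $a_{r+1},\dots,a_n$ and are distinct.

Consider $F+\epsilon w^{2r-2}$ with small $\epsilon$. Condition \eqref{lai}, in which now $b_i=0$, is preserved. Let $m$ be the multiplicity of $\nu_j$. The substitution $w=w_j(\tau)+\tau^3z$ gives
$$
F=\tau^{3r+m-2n}\Big(c\prod_{i:\ \nu_i=\nu_j}(z+k_j-k_i)+O(\tau)\Big),\qquad c\ne0 .
$$
Since $3r+m-2n\le2r-2$, the form \eqref{wj} is preserved, with a small change of the $k_j$. The equalities $k_j=k_{j'}$ persist because the polynomial is even. So we obtain new spectral data with the same $h$ and $v_j$. For generic small $\epsilon$, the curve is smooth where $w\ne0$ by Sard's theorem. It is smooth on $w=0$ because the roots there remain distinct.

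To prove connectedness, multiply the new polynomial by $\mu^{2r}$. We get a monic polynomial in $\la$ over $\C[\mu]$. As $\mu\to\infty$, $n-r$ of its roots have distinct finite limits. The other $r$ roots are $\mu^2+2\nu_j\mu+2k_j-\nu_j^2+o(1)$. Thus no difference of roots tends to zero. Any factorization separates some bounded root from some unbounded one. The resultant of the factors is then non-constant, and its zeros are different from $\mu=0$ since the $a_i$ are distinct. This contradicts smoothness. We conclude as in case (JM), using the discriminant with respect to $\la$.

2) A generic $h$ has distinct eigenvalues. By irreducibility, the eigenspaces of $A$ can be treated one at a time. Let $e_1,\dots,e_m$ be an orthonormal basis of one of them, and put $\Phi=\sum_{k\le m/2}k\,e_{2k-1}\wedge e_{2k}$. This matrix has distinct eigenvalues on the eigenspace. As $[m/2]\le r$, we can choose $X$ whose columns include these vectors $e_{2k-1}$. Then $P=\Phi X-\frac12XX^T\Phi X$ satisfies the constraints, and $PX^T-XP^T=\Phi$. \hfill$\square$

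\medskip
\noindent{\it Proof of Theorem} \ref{real}. For real $X,P$ and imaginary $\mu$, the matrix \eqref{big} is Hermitian. So hyperbolicity is necessary, and we assume it from now on.

The numbers $\nu_j,b_i$ are imaginary and the $k_j,a_i$ are real. We choose $v_{j'}=\bar v_j$ and $u_{i'}=\bar u_i$. The conjugation $\iota(\la,w)=(\bar\la,\bar w)$ acts on the marked points in the same way as $\sigma$. It acts on framed sheaves, and $\mathcal M$ is equivariant. Hence $\mathcal I_{\bf c}(\R)=\cP(\R)\setminus\Theta$. As framed sheaves have no automorphisms, a real one carries an antilinear involution $e\mapsto\bar e$ over $\iota$, with $\phi_{\sigma p}(\bar e)=\overline{\phi_p(e)}$.

Let $\cS_+=\{0<\mathrm{Re}\,\mu<\infty\}$. Its boundary is the preimage of the circle ${\rm i}\R\cup\infty$. By hyperbolicity, this boundary is the fixed locus of $\sigma\iota$, which is a smooth curve. So $\mu$ is unramified along it. Each boundary component therefore covers the circle and contains some $p_i$.

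\smallskip
{\it Step 1: $\cP(\R)$ is non-empty.} Let $R_+$ be the part of the ramification divisor of $\mu$ lying in $\cS_+$, and let $(\mu)_\infty$ be the pole divisor. The divisor $E=R_+-(\mu)_\infty$ is real, and $E+\sigma E$ is the divisor of $d\mu$. Give $\mathcal O(E)$ the pairing $f\,\sigma^*f'\,d\mu$ and the framing $f(p_i)$, $(f/\tau)(\infty_j)$. Condition \eqref{B} holds, so this is a real point of $\cP$.

\smallskip
{\it Step 2: $\cP(\R)$ does not meet $\Theta$.} This is the classical positivity argument for dividing curves (cf.\ \cite[Chapter VI]{Fay}, \cite{Vi}). Let $\cF\in\cP(\R)$, and let $e$ be a local generator near a point of $\partial\cS_+$. By the skew-symmetry of $B$, the restriction of $B(e,\bar e)$ to $\partial\cS_+$ is imaginary. It has no zeros, and it is multiplied by $|f|^2$ when $e$ is replaced by $fe$. At $p_i$ it equals $|\phi_{p_i}(e)|^2d\mu$. So the sign of ${\rm i}B(e,\bar e)$ with respect to the boundary orientation is the same on the whole of $\partial\cS_+$.

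A non-zero global section $e$ would thus give a holomorphic differential $B(e,\bar e)$ with a non-zero integral over $\partial\cS_+$. This is impossible by the Stokes theorem.

Hence $\mathcal I_{\bf c}(\R)$ is a principal homogeneous space of the group $G$ of real points of $\Prym_\m(\cS,\sigma)$. It is compact, since $\tr P^TP=\tr X^TAX-2\tr K$. So its components are $\delta$-dimensional tori, and it remains to count the components of $G$.

\smallskip
{\it Step 3: generators of $G$.} We repeat the proof of Proposition \ref{group} over $\R$. Let $\cN\in G$, and let $e$ be a non-zero real rational section. As in Step 2, $f=\beta(e,e)$ is non-negative on $\partial\cS_+$. A real point of $\cS/\sigma$ comes either from a real point of $\cS$, where $w^2\ge0$, or from $\partial\cS_+$.

We use Witt's theorem \cite{Wi}: if $a,f$ are non-zero real rational functions on a real curve, and at almost every real point one of them is positive, then $f=f_1^2-af_2^2$ with real rational functions $f_1,f_2$. With $a=w^2$, it shows that $f$ is the norm of a real function on $\cS$. So we may assume that $\beta(e,e)=1$.

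Then $e$ has neither zeros nor poles on $\partial\cS_+$, and $|\phi_p(e)|=1$ on $\m$. Multiplying $e$ by $f_0/\sigma^*f_0$ with a suitable real function $f_0$, we get $\phi_p(e)=1$ on $\m$. Hence $\cN=[E-\sigma E]$, where $E$ is a real divisor in $\cS_+$.

For any $q\in\cS_0$, the class $[q+\iota q-\sigma q-\sigma\iota q]$ lies in the identity component $G^0$. Indeed, $q$ can be moved to a fixed point of $\sigma$. So $G/G^0$ is generated by the classes $[q-\sigma q]$ with $q$ real and $w(q)>0$, and these have order at most two in $G/G^0$. Modulo $G^0$, such a class depends only on the component of the real affine curve that contains $q$. It is trivial if this component meets the axis $w=0$. We are left with $s$ generators, corresponding to the components $C_1,\dots,C_s$ in the half-plane $w>0$.

\smallskip
{\it Step 4: independence.} The closure of $C_k$ in $\cS$ is a circle or an arc with marked endpoints. An element of $G$ restricts to a real line bundle on it, trivialized at the endpoints. Put $\epsilon_k=1$ if this bundle has an orientation compatible with the trivializations, and $\epsilon_k=-1$ otherwise. Then $\epsilon_k$ is a locally constant character of $G$. On the class of a real divisor, it equals $-1$ raised to the degree of the part lying on $C_k$. So it is $-1$ on the $k$-th generator and $1$ on the others. Therefore $G/G^0\cong\mathbb Z_2^s$. \hfill$\square$

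\begin{thebibliography}{99}

\bibitem{AHH} M. R. Adams, J. Harnad, J. Hurtubise, Isospectral Hamiltonian flows in finite and infinite dimensions II. Integration of flows, {\it Comm. Math. Phys.} {\bf 134} (1990), 555--585.

\bibitem{AV} V. E. Adler, A. P. Veselov, Spinning top in quadratic potential and matrix dressing chain, arXiv:2504.16701.

\bibitem{Be} A. Beauville, Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, {\it Acta Math.} {\bf 164} (1990), 211--235.

\bibitem{Be2} A. Beauville, Determinantal hypersurfaces, {\it Michigan Math. J.} {\bf 48} (2000), 39--64.

\bibitem{Fay} J. Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{FJ1} Yu. N. Fedorov, B. Jovanovi\'c, Geodesic flows and Neumann systems on Stiefel varieties: geometry and integrability, {\it Math. Z.} {\bf 270} (2012), 659--698.

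\bibitem{FJ} Yu. N. Fedorov, B. Jovanovi\'c, Continuous and discrete Neumann systems on Stiefel varieties as matrix generalizations of the Jacobi--Mumford systems, {\it Discrete Contin. Dyn. Syst.} {\bf 41} (2021), 2559--2599; arXiv:1503.07053.

\bibitem{Ga} L. Gavrilov, Generalized Jacobians of spectral curves and completely integrable systems, {\it Math. Z.} {\bf 230} (1999), 487--508.

\bibitem{GS} F. Gesztesy, L. A. Sakhnovich, A class of matrix-valued Schr\"odinger operators with prescribed finite-band spectra, arXiv:math/0112132.

\bibitem{Hi} N. Hitchin, Stable bundles and integrable systems, {\it Duke Math. J.} {\bf 54} (1987), 91--114.

\bibitem{Iz} A. Izosimov, Matrix polynomials, generalized Jacobians, and graphical zonotopes, arXiv:1506.05179.

\bibitem{Kr} I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, {\it Russian Math. Surveys} {\bf 32}:6 (1977), 185--213.

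\bibitem{KV} V. Kuznetsov, P. Vanhaecke, B\"acklund transformations for finite-dimensional integrable systems: a geometric approach, {\it J. Geom. Phys.} {\bf 44} (2002), 1--40.

\bibitem{MV} J. Moser, A. P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, {\it Comm. Math. Phys.} {\bf 139} (1991), 217--243.

\bibitem{Mum1} D. Mumford, Theta characteristics of an algebraic curve, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 4} (1971), 181--192.

\bibitem{Mum} D. Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Pot} J. E. Potter, Matrix quadratic solutions, {\it SIAM J. Appl. Math.} {\bf 14} (1966), 496--501.

\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in: {\it Dynamical Systems VII}, Springer, 1994.

\bibitem{Se} J.-P. Serre, {\it Algebraic Groups and Class Fields}, Springer, 1988.

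\bibitem{Vi} V. Vinnikov, Self-adjoint determinantal representations of real plane curves, {\it Math. Ann.} {\bf 296} (1993), 453--479.

\bibitem{Vuk} M. Vuk, Algebro-geometric aspects of superintegrability: the degenerate Neumann system, arXiv:1312.5459.

\bibitem{Wi} E. Witt, Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper, {\it J. Reine Angew. Math.} {\bf 171} (1934), 4--11.

\end{thebibliography}
\end{document}
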